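\documentclass[11pt,a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[breaklinks]{hyperref}

\newcommand{\vz}{\hat{\mathbf{0}}}
\newcommand{\vo}{\hat{\mathbf{1}}}
\newcommand{\hc}{\mathbb{Q}_n}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\var}{\operatorname{Var}}
\newcommand{\cov}{\operatorname{Cov}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\numberwithin{equation}{section}

\begin{document}

\title{A short proof of Martinsson's theorem on first-passage percolation on the $n$-cube}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Give the edges of the hypercube $\{0,1\}^n$ independent exponential weights of mean $1$, and let $T_n$ be the least weight of a path between two opposite corners. Martinsson proved that $T_n-\ln(1+\sqrt2)$ has $L^p$-norm of order exactly $1/n$ for every $1\le p<\infty$. We give a short proof of this theorem. We count infection paths in the graphical representation of Richardson's model, average the count over translations in time, and apply Janson's inequality. On any finite graph, this bounds the upper tail of a first-passage time in terms of two moments. On the hypercube, a single variance estimate then gives exponential tails on the scale $1/n$.
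\end{abstract}

\maketitle

\section{Introduction}

Let $\hc$ be the graph on $\{0,1\}^n$ in which vertices at Hamming distance one are adjacent. We write $\vz=(0,\dots,0)$ and $\vo=(1,\dots,1)$, and $|x|$ for the Hamming distance from $\vz$ to $x$.

In first-passage percolation on a graph $G$, the edges carry independent random weights, which for us are exponential with mean $1$. The \emph{first-passage time} between two vertices is the least total weight of a path joining them. By lack of memory, the set of vertices whose first-passage time from a vertex $v_0$ is at most $t$ is a Markov process in $t$, called \emph{Richardson's model}: initially only $v_0$ is infected, each infected vertex infects each healthy neighbor at rate $1$, and no vertex recovers \cite{d88}. Our subject is the first-passage time $T_n$ from $\vz$ to $\vo$ in $\hc$. Throughout, we put
\[
\vartheta=\ln(1+\sqrt2)=0.881\dots,\qquad\text{so that}\qquad \sinh\vartheta=1,\quad\cosh\vartheta=\sqrt2 .
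\]

Fill and Pemantle \cite{fp93} showed that $\vartheta-o(1)\le T_n\le1+o(1)$ with probability tending to one. Their upper bound comes from a second moment calculation for oriented paths. The lower bound, due to Durrett, comes from a first moment calculation for a branching process that dominates Richardson's model. Bollob\'as and Kohayakawa \cite{bk97} conjectured that $T_n$ converges in probability.

Martinsson \cite{m16} proved this conjecture, identified the limit as $\vartheta$, and found the order of the fluctuations. His proof has two stages. He first bounds Richardson's model from below by the ``uncontested'' particles of Durrett's branching process, and uses them to show that $\PP(T_n\le\vartheta)$ stays away from zero. He then transfers this estimate to a certain subgraph of the cube and amplifies it by a recursion over subcubes. Two other proofs of the convergence have appeared since. One, also by Martinsson \cite{m18}, uses conditioned random walks and the FKG inequality, and applies to Cartesian powers of many graphs; the theorem there gives convergence in probability and in $L^1$, without a rate. The other, by Kistler and Schertzer \cite{ks20}, is a multiscale second moment argument, which is much longer but describes the optimal paths in detail.

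The obstacle to a direct second moment proof is that two unoriented paths can traverse their common edges in different orders and directions. This obstacle disappears if we count paths in space and time. Two such paths use their common steps in the same order, they need not be self-avoiding, and the second moment is an explicit sum of products of commuting matrices. Space-time paths can also be translated in time. Averaging over translations reduces the variance, and Janson's inequality turns this gain into an exponential tail bound, so that no amplification stage is needed. We obtain the main theorem of \cite{m16} in the following form.

\begin{theorem}\label{thm:main}
There is a constant $c>0$ such that, for all $n\ge1$ and $x>0$,
\begin{equation}\label{eq:tails}
\PP\left(|T_n-\vartheta|>\frac xn\right)\le2e^{-cx}.
\end{equation}
Moreover, $\|T_n-\vartheta\|_p=\Theta(1/n)$ for each fixed $1\le p<\infty$, and we have $\E T_n=\vartheta+O(1/n)$ and $\var(T_n)=\Theta(1/n^2)$.
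\end{theorem}

Apart from the description of Richardson's model above, the proof quotes only two textbook facts about Poisson processes: the Mecke formula and the Harris inequality. Its ingredients have the following origins. The graphical representation is that of Harris \cite{h78}. Counting its paths and taking two moments is the idea behind Griffeath's binary contact path process \cite{g83}. Lemma \ref{lem:janson} is Janson's inequality \cite{j90}, with his proof carried over to a Poisson process; see \cite{bp16} for related Poisson inequalities. Splitting a pair of paths at their common steps is as in \cite{fp93}, and in our setting it is the usual variance formula for Poisson $U$-statistics \cite{rs13}. The function $\varphi$ in Lemma \ref{lem:product} already occurs in the moment calculations of \cite{m16}, where its log-convexity is used. Finally, the two easy bounds in Section \ref{sec:main}, on the lower tail and on the size of the fluctuations, follow \cite{fp93} and \cite{m16}. What is new is the proof of the upper tail bound.

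Section \ref{sec:model} introduces the path counts and reduces the upper tail bound to an inequality for general graphs and a variance estimate for the hypercube. These are proved in Sections \ref{sec:general} and \ref{sec:variance}. Section \ref{sec:main} deduces Theorem \ref{thm:main}.

\section{Richardson's model, arrows, and chains}\label{sec:model}

Let $G$ be a finite connected simple graph with adjacency matrix $A$, and put $M_t=e^{tA}$. Fix distinct vertices $v_0$ and $v_1$, and let $T$ be the first-passage time between them.

An \emph{arrow} is a triple $(x,y,\tau)$, where $(x,y)$ is an ordered pair of adjacent vertices and $\tau\in\mathbb R$ is a time. Let $\omega$ be the random set of arrows given by an independent rate $1$ Poisson process of times for each such pair. A \emph{chain} from $x$ to $y$ in an interval $J$ is a set of arrows
\[
\{(x_0,x_1,\tau_1),\,(x_1,x_2,\tau_2),\,\dots,\,(x_{l-1},x_l,\tau_l)\}
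\]
with $x_0=x$, $x_l=y$ and times $\tau_1<\dots<\tau_l$ in $J$. Vertices may be repeated, and the empty set is a chain from each vertex to itself. Let $N(s,t)$ be the number of chains from $v_0$ to $v_1$ in $[s,s+t]$ that are contained in $\omega$.

Consider the set of vertices that can be reached from $v_0$ by a chain of $\omega$ in $[0,t]$. As $t$ grows, a new vertex joins this set exactly when it receives an arrow from a member. The set therefore evolves as Richardson's model, and
\begin{equation}\label{eq:graphical}
\PP(T\le t)=\PP(N(0,t)>0).
\end{equation}

Define a measure $d\gamma$ on finite sets of arrows by summing over the number $l\ge0$ of arrows and over their endpoints, and integrating over their times $\tau_1<\dots<\tau_l$. The empty set has mass $1$. The multivariate \emph{Mecke formula} \cite[Chapter 4]{lp17} says that, for measurable $F\ge0$,
\begin{equation}\label{eq:mecke}
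\E\sum_{\gamma\subseteq\omega}F(\gamma,\omega\setminus\gamma)=\int\E F(\gamma,\omega)\,d\gamma .
\end{equation}
Here and below, sums over subsets run over finite subsets. The \emph{Harris inequality} \cite[Chapter 20]{lp17} says that two square integrable functions of $\omega$ have non-negative covariance if they are both increasing, or both decreasing, with respect to inclusion.

The chains from $x$ to $y$ in an interval of length $t$ have total measure
\begin{equation}\label{eq:mass}
\sum_{l\ge0}A^l(x,y)\frac{t^l}{l!}=M_t(x,y).
\end{equation}
Thus $N(s,t)$ has mean $m(t):=M_t(v_0,v_1)$, by \eqref{eq:mecke}. On the hypercube we always take $v_0=\vz$ and $v_1=\vo$. In that case $A$ is the sum of the $n$ commuting coordinate flips, so
\begin{equation}\label{eq:cube}
M_t=\begin{pmatrix}\cosh t&\sinh t\\ \sinh t&\cosh t\end{pmatrix}^{\otimes n}
\qquad\text{and}\qquad m(t)=(\sinh t)^n .
\end{equation}

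\subsection{Outline of proof of Theorem \ref{thm:main}}

For $t>0$, define
\[
V(t)=\int_{-\infty}^{\infty}\cov\big(N(0,t),N(s,t)\big)\,ds .
\]
We have $N(0,t)\le2^Z$, where $Z$ is the Poisson distributed number of arrows with time in $[0,t]$, so $N(0,t)$ has finite variance. The integrand vanishes for $|s|\ge t$, and is non-negative by the Harris inequality. In particular $V(t)$ is finite. This quantity controls the upper tail of $T$.

\begin{theorem}\label{thm:general}
For any $G$, $v_0$ and $v_1$ as above, and all $t,h>0$,
\[
\PP(T>t+h)\le\exp\left(-\frac{h\,m(t)^2}{V(t)}\right).
\]
\end{theorem}

We only need to apply this at one time $t\le\vartheta$. It therefore suffices to estimate the integral of $V$, which has a simpler formula than $V$ itself.

\begin{proposition}\label{prop:variance}
There is a constant $C$ such that, for $G=\hc$ and all $n\ge1$,
\[
\int_0^\vartheta V(t)\,dt\le\frac C{n^2}.
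\]
\end{proposition}

\begin{corollary}\label{cor:upper}
For all $n\ge1$ and $h>0$ we have $\PP(T_n>\vartheta+h)\le e^{-nh/(5C)}$.
\end{corollary}

\begin{proof}
Since $\cosh t\le\sqrt2$ on $[0,\vartheta]$,
\[
\int_0^\vartheta m(t)^2\,dt\ge\frac1{\sqrt2}\int_0^\vartheta(\sinh t)^{2n}\cosh t\,dt=\frac1{\sqrt2\,(2n+1)}\ge\frac1{5n}.
\]
By Proposition \ref{prop:variance}, some $t\in(0,\vartheta]$ must then satisfy $V(t)\le5C\,m(t)^2/n$. Apply Theorem \ref{thm:general} with this $t$.
\end{proof}

\section{Proof of Theorem \ref{thm:general}}\label{sec:general}

\begin{lemma}[Janson's inequality]\label{lem:janson}
Let $w\ge0$ be a measurable function on finite sets of arrows. If $X=\sum_{\gamma\subseteq\omega}w(\gamma)$ has mean $\mu$ and variance $\sigma^2$, both positive and finite, then
\[
\PP(X=0)\le e^{-\mu^2/\sigma^2}.
\]
\end{lemma}

\begin{proof}
For a fixed finite set of arrows $\gamma$, let $Y_\gamma$ be the sum of $w$ over the subsets of $\omega\cup\gamma$ that meet $\gamma$. This is an increasing function of $\omega$. Almost surely $\omega$ is disjoint from $\gamma$, and then adding $\gamma$ to $\omega$ changes $X$ into $X+Y_\gamma$. So \eqref{eq:mecke} gives, for measurable $f\ge0$,
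\[
\E[Xf(X)]=\int w(\gamma)\,\E f(X+Y_\gamma)\,d\gamma .
\]
Taking $f(x)=1$ and $f(x)=x$, we find that $\int w(\gamma)\,d\gamma=\mu$ and $\int w(\gamma)\,\E Y_\gamma\,d\gamma=\sigma^2$.

Now let $L(\lambda)=\E e^{-\lambda X}$ for $\lambda\ge0$, and take $f(x)=e^{-\lambda x}$. The inequalities of Harris and Jensen give, in turn,
\[
-L'(\lambda)=\int w(\gamma)\,\E\big[e^{-\lambda X}e^{-\lambda Y_\gamma}\big]\,d\gamma
\ge L(\lambda)\int w(\gamma)\,\E e^{-\lambda Y_\gamma}\,d\gamma
\ge L(\lambda)\,\mu\,e^{-\lambda\sigma^2/\mu}.
\]
Divide by $L(\lambda)$ and integrate over $(0,\infty)$. The lemma follows, since $L(0)=1$ and $L(\lambda)\to\PP(X=0)$ as $\lambda\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Let
\[
X=\int_0^hN(s,t)\,ds .
\]
This has the form required in Lemma \ref{lem:janson}: take $w(\gamma)$ to be the Lebesgue measure of the set of $s\in[0,h]$ for which $\gamma$ is a chain from $v_0$ to $v_1$ in $[s,s+t]$. We have $\E X=h\,m(t)>0$. If $N(0,t+h)=0$ then $X=0$, and in particular $X$ is not almost surely constant. As $N(s,t)$ is stationary in $s$ and has non-negative covariances,
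\[
0<\var(X)=\int_0^h\!\!\int_0^h\cov\big(N(s,t),N(s',t)\big)\,ds\,ds'\le h\,V(t).
\]
By \eqref{eq:graphical} and Lemma \ref{lem:janson}, $\PP(T>t+h)\le\PP(X=0)\le\exp(-h\,m(t)^2/V(t))$.
\end{proof}

\section{Proof of Proposition \ref{prop:variance}}\label{sec:variance}

In this section $G=\hc$. Let $R(\xi,\eta)$ be the $n$th tensor power of the $2\times2$ matrix that has eigenvalue $\xi$ on $(1,1)$ and eigenvalue $\eta$ on $(1,-1)$. Its entry at a pair of vertices at Hamming distance $k$ is
\begin{equation}\label{eq:entries}
\left(\frac{\xi+\eta}2\right)^{n-k}\left(\frac{\xi-\eta}2\right)^k .
\end{equation}
These matrices commute with $A$. Writing $\circ$ for the entrywise product, we have
\begin{equation}\label{eq:rules}
\begin{gathered}
R(\xi,\eta)R(\xi',\eta')=R(\xi\xi',\eta\eta'),\qquad M_t=R(e^t,e^{-t}),\\
M_{a+s}\circ M_{a-s}=R(\cosh2a,\cosh2s),
\end{gathered}
\end{equation}
where the last identity follows from \eqref{eq:cube} and the product formulas for $\cosh$ and $\sinh$. In particular, the matrix $K_r:=M_r\circ M_r$ equals $R(\cosh2r,1)=\exp\big(\frac12\ln(\cosh2r)\,(nI+A)\big)$. Differentiating in $r$ shows that
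\begin{equation}\label{eq:K}
K_r=I+\int_0^r\tanh(2u)\,(nI+A)K_u\,du .
\end{equation}

We first compute the integral of $V$ exactly.

\begin{lemma}\label{lem:formula}
For $j\ge0$, let $D_j\subset\mathbb R^{j+3}$ be the set of points $(s,a,b,u_1,\dots,u_j)$ such that $|s|\le\min(a,b)$, all $u_i\ge0$, and $z:=\vartheta-a-b-\sum_iu_i\ge0$. Then
\begin{equation}\label{eq:formula}
\int_0^\vartheta V(t)\,dt=2\sum_{j\ge0}\frac1{j!}\int_{D_j}\big[A^{j+1}(nI+A)^jR(\xi,\eta)\big](\vz,\vo)\,\prod_{i=1}^j(z\tanh2u_i),
\end{equation}
where the integrals are with respect to Lebesgue measure, and
\[
\xi=e^z\cosh2a\,\cosh2b\,\prod_{i=1}^j\cosh2u_i,\qquad\eta=e^{-z}(\cosh2s)^2 .
\]
\end{lemma}

\begin{proof}
All terms below are non-negative, so sums and integrals may be interchanged. By stationarity,
\[
V(t)=2\int_{-\infty}^\infty\cov\big(N(-s,t),N(s,t)\big)\,ds .
\]
The product $N(-s,t)N(s,t)$ counts pairs of chains. Write such a pair as $(\alpha\cup\beta,\alpha\cup\beta')$, where $\alpha$ is the set of common arrows and $\alpha,\beta,\beta'$ are disjoint. Applying \eqref{eq:mecke} to each of these three sets gives
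\[
\E\big[N(-s,t)N(s,t)\big]=\int g_{-s}(\alpha)\,g_s(\alpha)\,d\alpha,
\]
where $g_s(\alpha)$ is the measure of the set of $\beta$ for which $\alpha\cup\beta$ is a chain from $\vz$ to $\vo$ in $[s,s+t]$. The term $\alpha=\emptyset$ equals $m(t)^2$, so the covariance is the integral over non-empty $\alpha$.

Let $\alpha$ consist of arrows $(x_i,y_i,\tau_i)$, $0\le i\le l$, with $\tau_0<\dots<\tau_l$. Put $a=\tau_0$, $r_i=\tau_i-\tau_{i-1}$ and $b=t-\tau_l$. The times $\tau_i$ lie in both $[-s,t-s]$ and $[s,t+s]$ exactly when $|s|\le\min(a,b)$. In that case $\beta$ must consist of one chain for each of the $l+2$ gaps left by $\alpha$, and so \eqref{eq:mass} gives
\[
g_s(\alpha)=M_{a-s}(\vz,x_0)\,M_{r_1}(y_0,x_1)\cdots M_{r_l}(y_{l-1},x_l)\,M_{b+s}(y_l,\vo).
\]
The sum of $g_{-s}(\alpha)g_s(\alpha)$ over all adjacent pairs $(x_i,y_i)$ is therefore the $(\vz,\vo)$ entry of
\[
(M_{a+s}\circ M_{a-s})\,A\,K_{r_1}A\cdots K_{r_l}A\,(M_{b-s}\circ M_{b+s}).
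\]
The change of variables from $(\tau_0,\dots,\tau_l,t)$ to $(a,r_1,\dots,r_l,b)$ has Jacobian $1$. By \eqref{eq:rules}, we obtain
\begin{equation}\label{eq:ends}
\int_0^\vartheta V(t)\,dt=2\int_{D_0}\Big[A\,R\big(\cosh2a\cosh2b,(\cosh2s)^2\big)\,H(\vartheta-a-b)\Big](\vz,\vo)\,ds\,da\,db,
\end{equation}
where
\[
H(y)=\sum_{l\ge0}A^l\int_{r_i\ge0,\ \sum r_i\le y}K_{r_1}\cdots K_{r_l}\,dr_1\cdots dr_l .
\]

Insert \eqref{eq:K} for each $K_{r_i}$ and expand the product. By symmetry, the $\binom lj$ terms that contain $j$ integrals contribute equally, so consider the one with integration variables $u_1\le r_1,\dots,u_j\le r_j$. For fixed $u_1,\dots,u_j$ with $z=y-\sum_iu_i\ge0$, the point $(r_1,\dots,r_l)$ ranges over a simplex of volume $z^l/l!$. Since $\sum_{l\ge j}\binom lj(zA)^l/l!=(zA)^jM_z/j!$, it follows that
\[
H(y)=\sum_{j\ge0}\frac1{j!}\int_{u_i\ge0,\ \sum u_i\le y}M_z\prod_{i=1}^j\Big(z\tanh(2u_i)\,A(nI+A)K_{u_i}\Big)\,du_1\cdots du_j .
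\]
Substituting this in \eqref{eq:ends} and multiplying the matrices by means of \eqref{eq:rules} gives \eqref{eq:formula}.
\end{proof}

By \eqref{eq:entries}, the size of the integrand in \eqref{eq:formula} is governed by the $n$th power of $(\xi-\eta)/2$. The next lemma bounds this by a product with one factor for each of $a,b,u_1,\dots,u_j$. For $0\le x\le\vartheta$, let $\delta(x)=\min(x,\vartheta-x)$.

\begin{lemma}\label{lem:product}
There is a constant $\kappa\in(0,1]$ such that, for all $k\ge1$ and all $x_1,\dots,x_k,z\ge0$ with sum $\vartheta$,
\begin{equation}\label{eq:product}
\frac12\Big(e^z\prod_{i=1}^k\cosh2x_i-e^{-z}\Big)\le\exp\Big(-\kappa\sum_{i=1}^k\delta(x_i)\Big).
\end{equation}
\end{lemma}

\begin{proof}
Let $F(\xi,\eta)=\frac12(e^\vartheta\xi-e^{-\vartheta}\eta)$. Then $F(1,1)=\sinh\vartheta=1$, and multiplying out shows that
\begin{equation}\label{eq:F}
F(\xi,\eta)F(\xi',\eta')-F(1,1)F(\xi\xi',\eta\eta')=\tfrac14(\eta-\xi)(\eta'-\xi').
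\end{equation}
Put $\xi_i=e^{-x_i}\cosh2x_i$ and $\eta_i=e^{x_i}$, so that $0<\xi_i\le\eta_i$. The left-hand side of \eqref{eq:product} is $F(\prod\xi_i,\prod\eta_i)$. Also $F(\xi_i,\eta_i)=\varphi(x_i)$, where
\[
\varphi(x)=\tfrac12\big(e^{\vartheta-x}\cosh2x-e^{x-\vartheta}\big)=\rho e^{-3x}+(1-\rho)e^x,\qquad\rho=\frac{e^\vartheta}4\in(0,1).
\]
As $\varphi>0$, induction using \eqref{eq:F} gives $F(\prod\xi_i,\prod\eta_i)\le\prod\varphi(x_i)$.

The function $\varphi$ is strictly convex, with $\varphi(0)=1$ and $\varphi(\vartheta)=(\sinh\vartheta)^2=1$. Hence $\varphi(\vartheta/2)<1$. Bounding $\varphi$ by its chords over the two halves of $[0,\vartheta]$, we get $\varphi(x)\le1-\kappa\delta(x)\le e^{-\kappa\delta(x)}$ for some $\kappa\in(0,1]$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:variance}]
Fix a point of $D_j$, let $z$, $\xi$ and $\eta$ be as in Lemma \ref{lem:formula}, and put
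\[
\Phi=\exp\Big(-\kappa\Big(\delta(a)+\delta(b)+\sum_{i=1}^j\delta(u_i)\Big)\Big),\qquad B=e^{3\vartheta}.
\]
We have $e^{-z}\le\eta\le\xi\le e^{2\vartheta}$ and $\Phi\ge e^{-\vartheta}$. Thus $(\xi+\eta)/2\le B\Phi$, while $0\le(\xi-\eta)/2\le\Phi$ by Lemma \ref{lem:product}. By \eqref{eq:entries}, the $(x,\vo)$ entry of $R(\xi,\eta)$ is then at most $B^{|x|}\Phi^n$ for every vertex $x$. Row $\vz$ of $A^{j+1}(nI+A)^j$ is non-negative, has sum $n(2n^2)^j$, and is supported on the vertices with $|x|\le2j+1$. Therefore
\[
\big[A^{j+1}(nI+A)^jR(\xi,\eta)\big](\vz,\vo)\le Bn\,(2B^2n^2)^j\,\Phi^n .
\]
Moreover, $z\tanh2u_i\le2u_i(\vartheta-u_i)\le2\delta(u_i)$ because $\vartheta<1$, and $s$ ranges over an interval of length $2\min(a,b)\le2\delta(a)$.

Insert these bounds in \eqref{eq:formula}, and let each of $a,b,u_1,\dots,u_j$ range over all of $[0,\vartheta]$. The integral splits into factors of the two forms
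\[
J_0=\int_0^\vartheta e^{-\kappa n\delta(x)}\,dx\le\frac2{\kappa n},\qquad
J_1=\int_0^\vartheta\delta(x)\,e^{-\kappa n\delta(x)}\,dx\le\frac2{(\kappa n)^2},
\]
and we conclude that
\[
\int_0^\vartheta V(t)\,dt\le4Bn\,J_0J_1\sum_{j\ge0}\frac{(4B^2n^2J_1)^j}{j!}\le\frac{16B}{\kappa^3n^2}\,e^{8B^2/\kappa^2}.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

The function $\ln\sinh t$ is concave, and has value $0$ and slope $\sqrt2$ at $t=\vartheta$. Hence \eqref{eq:graphical}, Markov's inequality and \eqref{eq:cube} give, for $0<h<\vartheta$,
\[
\PP(T_n<\vartheta-h)\le\big(\sinh(\vartheta-h)\big)^n\le e^{-\sqrt2\,nh}.
\]
For $h\ge\vartheta$ this probability is zero. Together with Corollary \ref{cor:upper}, this proves \eqref{eq:tails} with $c=\min(\sqrt2,1/(5C))$. It follows that, for $1\le p<\infty$,
\[
\E|T_n-\vartheta|^p\le\frac1{n^p}\int_0^\infty2p\,x^{p-1}e^{-cx}\,dx=\frac{2\,\Gamma(p+1)}{(cn)^p}.
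\]
So $\|T_n-\vartheta\|_p=O(1/n)$. The cases $p=1$ and $p=2$ give $\E T_n=\vartheta+O(1/n)$ and $\var(T_n)=O(1/n^2)$.

For the matching lower bounds, note that Richardson's model on $\hc$ makes its first jump after an exponential time of rate $n$. By the Markov property, $T_n$ is the sum of this time and an independent random variable, so $T_n$ has a density bounded by $n$. For every real $y$ we thus have $\PP(|T_n-y|\ge1/(4n))\ge1/2$, and so
\[
\|T_n-y\|_p\ge\|T_n-y\|_1\ge\frac1{8n}.
\]
Taking $y=\vartheta$ gives $\|T_n-\vartheta\|_p=\Theta(1/n)$, and taking $y=\E T_n$ and $p=2$ gives $\var(T_n)=\Theta(1/n^2)$. \qed

\end{document}
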